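\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{rema}[lem]{Remark}
\newtheorem{Question}[lem]{Question}
\newenvironment{proof}{\paragraph*{Proof}}{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand\GL{{\mathrm{GL}}}
\newcommand\Gal{{\mathrm{Gal}}}
\newcommand\Ind{{\mathrm{Ind}}}
\newcommand\Hom{{\mathrm{Hom}}}
\newcommand\Frac{{\mathrm{Frac}}}
\newcommand\tr{{\mathrm{tr}}\,}
\newcommand\ord{{\mathrm{ord}}}
\newcommand\eps\varepsilon
\newcommand\ph\varphi
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\I{{\mathbb I}}
\newcommand\OO{{\cal O}}
\newcommand\gp{{\mathfrak p}}
\newcommand\gP{{\mathfrak P}}
\newcommand\gm{{\mathfrak m}}
\newcommand\gb{{\mathfrak b}}
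\newcommand\rb{\overline{\rho}}

\title{On Hida families with many classical forms of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hida family without complex multiplication contains only finitely many classical forms of weight one. We show that this
finiteness is not uniform: for every odd prime~$p$ the number of such forms is unbounded, even among geometrically irreducible
families with a fixed dihedral residual representation, and even if forms are counted up to twist and Galois conjugacy.
\medskip

AMS 2020 Mathematics Subject Classification 11F33 (primary), 11F80, 11R34 (secondary).
\end{abstract}

\section{Introduction}

Let $p$ be an odd prime and $F$ a Hida family, that is, a primitive $p$-ordinary $\Lambda$-adic cuspidal eigenform. Its arithmetic
specializations of weight at least two are classical modular forms. In weight one they need not be, and we write $w(F)$ for the
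number of classical newforms of weight one which have a $p$-stabilization in~$F$. The basic result on this number is due to
Ghate and Vatsal (see \cite{St23} for another proof).

\begin{theo}
\label{GV}
{\em (\cite{GV04})} The number $w(F)$ is finite if and only if $F$ does not have complex multiplication.
\end{theo}

Throughout this paper, scalars are extended until families become {\it geometrically} irreducible, so that $w(F)$ is never
inflated by lumping together conjugate components. We write $d(F)$ for the degree of such a family over weight space.

Dimitrov and Ghate \cite{DG12} made Theorem~\ref{GV} explicit, and Ozawa \cite{Oz16} extended their estimates to Hilbert
modular forms. The outcome depends on the residual representation $\rb$ of $F$. If the projective image of $\rb$ is $A_4$, $S_4$
or $A_5$, then $w(F)$ is bounded by an absolute constant. If $\rb$ is induced from a real quadratic field, the known estimate
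involves the class number and the fundamental unit of that field, and also the tame level of~$F$. This leaves open whether
Theorem~\ref{GV} holds uniformly.

\begin{Question}
\label{Q}
Is there a constant $B(p)$ such that $w(F)\le B(p)$ for every non-CM Hida family $F$? Failing that, is there a bound $B(\rb)$
which depends only on the residual representation?
\end{Question}

The closest earlier work on the dihedral case concerns the minimal level. For $\rb$ induced from a real quadratic field in which
$p$ splits, Cho and Vatsal \cite{CV03} and Hida \cite{Hi20}, \cite{Hi22} studied the ordinary Hecke algebra and related its
weight one points to the fundamental unit. Under further hypotheses, Hida shows that this algebra is a domain. For a given $\rb$,
however, only finitely many forms of weight one occur at minimal level. It is easy to produce more of them by enlarging the
level, but the number of families may then grow as well. The difficulty is to force many forms onto {\it one} irreducible
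component.

We show that both parts of Question~\ref{Q} have a negative answer. Let $K$ be a quadratic field and
$\ph\colon G_K\to\overline{\F}_p^*$ a character. Denote by a prime the conjugation of $K/\Q$, and set
$$
\rb=\Ind_K^\Q\,\ph,\qquad \psi=\ph/\ph' .
$$
We always assume that $\psi^2\ne1$. Thus the projective image of $\rb$ is a non-abelian dihedral group, and $K$ is the only
quadratic field from which $\rb$ is induced. Writing $\omega$ for the mod $p$ cyclotomic character, we consider two cases:
\begin{itemize}
\item[(R)] $K$ is real, $\rb$ is odd, $p=\gp\gp'$ splits in $K$, $\ph$ is unramified at $\gp'$, and the restriction of $\psi$
to $G_{K_\gp}$ is neither $1$ nor $\omega$;
\item[(I)] $K$ is imaginary, $p$ is inert in $K$, and $\ph$ is unramified at $p$.
\end{itemize}
By the Grunwald--Wang theorem, such characters $\ph$ exist for every odd $p$ and every $K$ of either kind. Let $h$ be the
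$p$-part of the class number of $K$. In case~(R), let $\eps$ be a fundamental unit and put
$\nu=p^{v_\gp(\eps^{p-1}-1)-1}\ge1$. In case~(I), put $\nu=1$.

\begin{theo}
\label{mt}
Let $\rb$ be as in {\em (R)} or {\em (I)}, and let $M\ge1$. There is a geometrically irreducible non-CM Hida family $F$, with
residual representation $\rb$ and degree $d(F)\ge M$, which has the following properties.
\begin{enumerate}
\item {\bf (Real fields).} In case {\em (R)}, one has $w(F)\ge\nu\, d(F)$.
\item {\bf (Imaginary fields).} In case {\em (I)}, the family $F$ contains $d(F)$ newforms of weight one, all of the same level
and Nebentypus.
\item {\bf (Projective images).} In both cases, the projective representations of the weight one forms in $F$ cut out at least
$d(F)/2h$ distinct number fields.
\end{enumerate}
\end{theo}

The field in (c) does not change when a form is twisted or conjugated. Hence:

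\begin{coro}
There is no odd prime $p$ for which $B(p)$ exists, and $B(\rb)$ exists for no $\rb$ as in {\em (R)} or {\em (I)}. This remains
true if weight one forms are counted up to twist and Galois conjugacy.
\end{coro}

Here is the plan of the proof. We allow ramification at $r$ auxiliary primes $q\equiv-1\bmod p$, inert in $K$, and prescribe
there supercuspidal types of $p$-power order. There are $2^r\nu h$ theta series with these types. In Sections~\ref{primes}
and~\ref{defs} we choose the primes so that the families through those series have total degree at most $2^rh$. In
Section~\ref{families} we choose the orders of the types so that none of these families has small degree. The point there is
that each auxiliary prime gives an invertible function on the generic fiber of the family, and a small degree would force a
multiplicative relation between these functions. The pigeonhole principle then concludes. No modularity lifting theorem is needed.

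Controlling Selmer groups by auxiliary primes is a technique of Taylor--Wiles and Ramakrishna \cite{Ra02}, which we use in the
form given by Mazur and Rubin \cite{MR04}. Types of the above kind appear in \cite{KW09}, and their local deformation rings are
computed in \cite{Sh16}. The idea of studying deformations of $\rb$ through the ideal modulo which they become induced comes
from \cite{CV03} and \cite{Hi20}.

\section{Auxiliary primes and Selmer groups}
\label{primes}

Set $k=\overline{\F}_p$. For a character $\chi\colon G_K\to k^*$ we write $H^i(K,\chi)$ for cohomology with coefficients in
$k(\chi)$. The usual duality theorems apply, by extension of scalars from a finite field. Note that the characters
\begin{equation}
\label{five}
\psi,\quad \psi^{-1},\quad \psi^{-1}\omega,\quad \psi\omega,\quad \omega
\end{equation}
are nontrivial and pairwise distinct. Indeed $\psi'=\psi^{-1}\neq\psi$ whereas $\omega'=\omega$, and $\psi^{\pm1}$ is told apart
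from $\psi^{\pm1}\omega$ by a complex conjugation in case (R), and by inertia at $p$ in case (I).

\subsection{Transverse conditions}

Call a prime $q$ {\it admissible} if it is inert in $K$, if $\rb$ is unramified at $q$, and if $q\equiv-1\bmod p$. For such a
prime, fix a lift of Frobenius $\sigma_q\in G_{\Q_q}$ and an element $\tau_q$ of the inertia group $I_q$ which generates its
maximal pro-$p$ quotient. Both $\psi$ and $\omega$ are trivial on $G_{K_q}$, so $H^1(K_q,\psi)=\Hom(G_{K_q},k)$ is a plane. It
is the direct sum of the unramified line $\{u(\tau_q)=0\}$ and of the {\it transverse} line $\{u(\sigma_q^2)=0\}$.

For a finite set $Q$ of admissible primes, let $H(Q)\subseteq H^1(K,\psi)$ be the space of classes which are transverse at $Q$,
unramified outside $Q$ and $p$, and, in case~(R), locally trivial at $\gp'$. There is no condition at $\gp$ in case (R), nor at
$p$ in case (I). Let $H^*(Q)\subseteq H^1(K,\psi^{-1}\omega)$ be the dual Selmer group, defined by the annihilators of these
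local conditions.

For any system of local conditions $(L_v)$ on $\psi$, the Greenberg--Wiles formula (\cite{NSW}, Theorem 8.7.9) says that the
dimension of the Selmer group minus that of its dual is
\begin{equation}
\label{GW}
\sum_v\big(\dim L_v-\dim H^0(K_v,\psi)\big),
\end{equation}
the global $H^0$ terms being zero here. Unramified and transverse conditions contribute $0$. In case (R), the place $\gp$
contributes $1$, and $\gp'$ and the real places contribute $0$. In case (I), the character $\psi$ is trivial on $G_{K_p}$, so
$p$ contributes $3-1$, and the complex place contributes $-1$. In both cases
\begin{equation}
\label{core}
\dim H(Q)=\dim H^*(Q)+1 .
\end{equation}
In case (I) we regard the restriction to $G_{K_p}$ of a class $u\in H^1(K,\psi)$ as a homomorphism $K_p^*\to k$, so that
$u(1+p)$ makes sense.

\begin{lem}
\label{add}
Let $q\notin Q$ be admissible, and assume that some class of $H(Q)$ is nonzero at $q$. Then $H^*(Q\cup\{q\})$ consists of the
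classes of $H^*(Q)$ which are zero at $q$. If moreover $H^*(Q)=0$, then $H(Q\cup\{q\})$ is a line, and its generator is ramified
at $q$.
\end{lem}

\begin{proof}
Replacing the unramified condition at $q$ by the zero condition lowers both $\dim H(Q)$ and the sum (\ref{GW}) by one. So
removing the condition at $q$ does not enlarge $H^*(Q)$. A class of $H^*(Q\cup\{q\})$ therefore lies in $H^*(Q)$. At $q$ it
annihilates both the unramified and the transverse line, so it is zero there. This proves the first claim. If $H^*(Q)=0$, then
$H(Q)$ and $H(Q\cup\{q\})$ are lines by (\ref{core}). A class of the latter which is unramified at $q$ is zero at $q$ and lies in
$H(Q)$, so it vanishes.
\end{proof}

\subsection{Using Chebotarev's theorem}

\begin{lem}
\label{cheb}
Let $N\ge1$, let $u\in H^1(K,\psi)$ be nonzero, and let $u_1^*,\dots,u_n^*\in H^1(K,\psi^{-1}\omega)$ be linearly independent,
with $n\geq0$. There are infinitely many admissible primes $q\equiv-1\bmod p^N$ at which all these classes are unramified and
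nonzero. In case {\em (R)}, one can also prescribe whether or not $\eps$ is a $p$th power in $K_q$.
\end{lem}

\begin{proof}
Let $L$ be the abelian extension of $K$ cut out by $\ph$, $\ph'$ and $\mu_{p^N}$. It is Galois over $\Q$. As $p$ is unramified in
$K$, there is $\sigma\in G_\Q\setminus G_K$ which acts on $\mu_{p^N}$ by inversion. Let $z_1,\dots,z_s$ be cocycles representing
the given classes and also, in case (R), the Kummer class of $\eps$. The last one is taken with values in
$\F_p(\omega)\subset k(\omega)$.

If $\chi$ is a nontrivial character of the abelian group $\Gal(L/K)$, restriction embeds $H^1(K,\chi)$ in the $\chi$-eigenspace
of $\Hom(G_L,k)$. For $g\in G_L$ put
$$
z_j^+(g)=z_j(g)+z_j(\sigma g\sigma^{-1}).
$$
If the first summand lies in the $\chi$-eigenspace, the second lies in the $\chi'$-eigenspace. For the Kummer class the two
summands are equal, since $\eps'=\pm\eps^{-1}$ and $\sigma$ inverts $\mu_p$. The characters (\ref{five}) being distinct, the
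$z_j^+$ are linearly independent over~$k$.

Expand the nonzero product $z_1^+\wedge\dots\wedge z_s^+$ using an $\F_p$-basis of $k$. One finds $\F_p$-linear forms
$\lambda_j\colon k\to\F_p$ such that the $\lambda_j\circ z_j^+$ are linearly independent. Together they map $G_L$ onto $\F_p^s$.
Since
$$
z_j\big((g\sigma)^2\big)=z_j^+(g)+z_j(\sigma^2),
$$
we can choose $g\in G_L$ so as to give arbitrary values to the $\lambda_j(z_j((g\sigma)^2))$. For the Kummer class, $\lambda_j$
is injective on $\F_p$, so we can make the value of the cocycle itself zero or nonzero at will.

Now take $q$ with Frobenius $g\sigma$ in a finite Galois extension of $\Q$ which contains $L$ and through which the $z_j$ factor.
It is admissible and congruent to $-1$ modulo $p^N$, and $(g\sigma)^2$ is the Frobenius of $K_q$.
\end{proof}

\begin{propo}
\label{choice}
Let $M\ge1$ and put $r_0=\max(2M,\dim H^*(\emptyset))+2$. For every $N\geq1$, there is a set $Q$ of at most $r_0$ admissible
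primes, all congruent to $-1$ modulo $p^N$, such that $H(Q)$ is a line whose generator $u_Q$ has the following properties.
\begin{itemize}
\item[$(i)$] The class $u_Q$ is ramified at $M$ or more primes of $Q$.
\item[$(ii)$] In case {\em (R)}, there is exactly one prime $q_*\in Q$ at which $\eps$ is not a $p$th power, and $u_Q$ is
ramified at $q_*$. In case {\em (I)}, one has $u_Q(1+p)\ne0$.
\end{itemize}
\end{propo}

\begin{proof}
All primes will be supplied by Lemma~\ref{cheb}. We first choose $r_0-2$ primes one after the other. At each step we require
that some class of the current group $H$ be nonzero at the new prime, which is possible by (\ref{core}). We require the same of
the current group $H^*$, as long as it is nonzero. In case (R) we also ask that $\eps$ be a $p$th power at these primes. By
Lemma~\ref{add}, the resulting set $Q_1$ satisfies $H^*(Q_1)=0$. Fix disjoint subsets $P_1,\dots,P_M$ of $Q_1$ with two elements
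each.

Let $Q'\supseteq Q_1$ be any set of admissible primes with $H^*(Q')=0$. Imposing the zero condition at both primes of $P_j$ makes
the sum (\ref{GW}) equal to $-1$, so the corresponding dual Selmer group contains a class $u_j^*\neq0$. This class satisfies the
conditions defining $H^*(Q')$ outside $P_j$. It must therefore violate them at some prime of $P_j$, and it follows that the
$u_j^*$ are linearly independent.

Choose a new prime $q$ at which the $u_j^*$ and the generator of $H(Q')$ are unramified and nonzero. By Lemma~\ref{add},
$H^*(Q'\cup\{q\})=0$, and the generator $u$ of $H(Q'\cup\{q\})$ is ramified at $q$. The unramified lines at $q$ are exact
annihilators of each other, so the local pairing of $u$ and $u_j^*$ at $q$ is nonzero. If $u$ were unramified, hence zero, at both
primes of $P_j$, all other local pairings would vanish. This contradicts global reciprocity. So $u$ is ramified at some prime of
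each $P_j$, and $Q'\cup\{q\}$ satisfies $(i)$.

In case (R), we apply this to $Q'=Q_1$, asking that $\eps$ not be a $p$th power at $q=q_*$, and we are done.

In case (I), we apply it to $Q_1$ and obtain a set $Q_2$. If $u_{Q_2}(1+p)\ne0$ we are done. Otherwise, imposing the condition
$u(1+p)=0$ at $p$ leaves the line $H(Q_2)$ unchanged and makes the sum (\ref{GW}) zero. The corresponding dual group then
contains a class $u_0^*\ne0$, which is nonzero at $p$ since $H^*(Q_2)=0$. The classes $u_1^*,\dots,u_M^*$ attached to $Q'=Q_2$
are zero at $p$, so $u_0^*,\dots,u_M^*$ are independent. We repeat the construction with $Q'=Q_2$, asking in addition that $u_0^*$
be unramified and nonzero at $q$. Reciprocity for $u$ and $u_0^*$ now shows that $u(1+p)\ne0$.
\end{proof}

It will matter that $r_0$ does not depend on $N$.

\section{Deformations in characteristic $p$}
\label{defs}

Fix a set $Q=\{q_1,\dots,q_r\}$ as in Proposition~\ref{choice}, and write $\sigma_i,\tau_i$ for $\sigma_{q_i},\tau_{q_i}$. Let
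$W=W(k)$ and $\Lambda=W[[T]]$. Let $\kappa\colon G_\Q\to\Lambda^*$ be the character which factors through the cyclotomic
$\Z_p$-extension and maps its generator $1+p$ to $1+T$. Let $\ph_0$ be the Teichm\"uller lift of $\ph$, and
$\rho_0=\Ind_K^\Q\,\ph_0$.

In case (R), we identify $G_{\Q_p}$ with $G_{K_{\gp'}}$ and denote by $\overline\delta$ the restriction of $\ph$ to it. In case
(I), the restriction of $\rb$ to $G_{\Q_p}$ is the sum of two unramified characters with opposite values on Frobenius, and we
call one of them $\overline\delta$. In both cases $\overline\delta$ is unramified and differs from the other local constituent.

Consider the deformations $\rho$ of $\rb$, to complete local noetherian $\Lambda$-algebras with residue field $k$, such that:
\begin{itemize}
\item[(D1)] $\det\rho=\kappa\det\rho_0$;
\item[(D2)] for $\ell\notin Q\cup\{p\}$, the group $\rho(I_\ell)$ is finite of order prime to $p$, hence isomorphic to
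$\rb(I_\ell)$;
\item[(D3)] there is a $G_{\Q_p}$-stable direct summand of rank one, the quotient by which is unramified and lifts
$\overline\delta$;
\item[(D4)] $\tr\rho(\sigma_i)=\tr\rho(\sigma_i\tau_i)=0$ for $1\le i\le r$.
\end{itemize}
By Mazur's theory \cite{Ma89} there is a universal such deformation, over a ring $R$ which is topologically generated by traces.
The group $\rho(I_{q_i})$ is topologically generated by $\rho(\tau_i)$. The matrix $\rho(\sigma_i)$ has opposite unit
eigenvalues, and in a basis which diagonalizes it, (D1) and (D4) give
\begin{equation}
\label{xy}
\rho(\tau_i)=\begin{pmatrix}\alpha_i&x_i\\y_i&\alpha_i\end{pmatrix},\qquad \alpha_i^2=1+x_iy_i ,
\end{equation}
with $x_i$, $y_i$ and $\alpha_i-1$ in the maximal ideal of $R$. We fix such a basis for each $i$, and set
$$
\overline R=R/(p,\,x_1y_1,\dots,x_ry_r).
$$

\begin{lem}
\label{key}
Let $A$ be a nonzero quotient of $\overline R$ in which, for each $i$, at least one of $x_i$, $y_i$ is zero. Then one of the
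following holds.
\begin{itemize}
\item[$(i)$] The dimension $\dim_kA$ is finite, and it is at most $h$ if $T=0$ in $A$.
\item[$(ii)$] There is a nonzero class $u\in H(Q)$ which is unramified at every $q_i$ for which $x_i=y_i=0$ in $A$. If $T=0$ in
$A$, then moreover $u$ is unramified at $q_*$ in case {\em (R)}, and $u(1+p)=0$ in case {\em (I)}.
\end{itemize}
\end{lem}

\begin{proof}
Let $\gm$ be the maximal ideal of $A$. Pick $g_0\in G_K$ with $\psi(g_0)\ne1$. Write the deformation over $A$ as
$\rho=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, in a basis $e_1,e_2$ which diagonalizes $\rho(g_0)$ and in which
$\rb|_{G_K}=\mathrm{diag}(\ph,\ph')$. Then $\rb$ is antidiagonal outside $G_K$. Let $J\subseteq\gm$ be the ideal generated by
$b(g),c(g)$ for $g\in G_K$, by $a(g),d(g)$ for $g\notin G_K$, and by the entries of the matrices $\rho(\tau_i)-1$.

If $J\ne0$, choose $n$ with $J\not\subseteq\gm^n$, and divide $A$ by an ideal which is maximal among those containing $\gm^n$ but
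not $J$. The new ring is artinian, and the image of $J$ is a line $k\theta$ killed by $\gm$. We shall prove $(ii)$ for this
quotient, which implies $(ii)$ for the original ring. If $J=0$ we leave $A$ as it is, and we shall prove $(i)$.

In either case $\gm J=0$. So $a$ and $d$ are characters on $G_K$, and we put $\eta=a/\ph\colon G_K\to1+\gm$. By (D2), $\eta$ is
unramified outside $Q$ and $p$. In case (R), the line of (D3) is spanned by $te_1+e_2$ for some $t\in\gm$, and its stability reads
\begin{equation}
\label{cob}
b(g)=t\,(d(g)-a(g))\qquad(g\in G_{K_{\gp'}}).
\end{equation}
Some $d(g)-a(g)$ is a unit, so $t\in J$. The quotient character is $a$, and therefore $\eta$ is unramified at $\gp'$. By
symmetry, $d/\ph'$ is unramified at $\gp$. If $T=0$, then $ad=\ph\ph'$, so that $\eta$ is unramified at $\gp$ as well. In case
(I), the line of (D3) is stable under a residually antidiagonal matrix, so both coordinates of a generator are units.

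\medskip
{\it Assume $J=0$.} Then $\rho\simeq\Ind_K^\Q(\ph\eta)$, and $\eta$ is unramified at $Q$. In case (I), the stability of the line
forces $a=d$ on $G_{K_p}$, and this character is unramified by (D3). So $\eta$ is everywhere unramified. In case (R), $\eta$ is
unramified outside $\gp$. It has finite order by class field theory, since $\eps$ has infinite order in $\OO_{K_\gp}^*=\Z_p^*$,
and it is everywhere unramified if $T=0$. Being generated by traces, $A$ is spanned over $k$ by the values of $\eta$. This proves
$(i)$.

\medskip
{\it Assume $J=k\theta$.} The formula $b(g)=\ph'(g)u(g)\theta$ defines a cocycle $u\colon G_K\to k(\psi)$. Its class is unramified
outside $Q$ and $p$ by (D2), and trivial at $\gp'$ in case (R) by (\ref{cob}). It is transverse at $q_i$, because
$\rho(\sigma_i^2)$ is a scalar. So it lies in $H(Q)$.

Write $\rho(\tau_i)=1+\theta E_i$ with $E_i\in M_2(k)$. As $x_iy_i=0$, we have $\alpha_i=1$ in (\ref{xy}). Thus $E_i$ is either
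zero, or nilpotent with kernel an eigenline of the antidiagonal matrix $\rb(\sigma_i)$. Such a line is not a coordinate axis, and
a nonzero nilpotent matrix whose kernel is not a coordinate axis has four nonzero entries. Hence
\begin{equation}
\label{equiv}
E_i=0\iff u(\tau_i)=0\iff\eta(\tau_i)=1 .
\end{equation}
In particular $u$ is unramified at $q_i$ when $x_i=y_i=0$.

Suppose that $u$ is a coboundary. Since $u(g_0)=0$ and $\psi(g_0)\ne1$, it is then identically zero. So all $E_i$ vanish, and
$Ae_2$ is stable under $G_K$. For $g\notin G_K$, the line $\rho(g)Ae_2$ is stable under $G_K$, in particular under $g_0$, and it
reduces to $ke_1$. It is therefore $Ae_1$. Thus $G_K$ preserves the two axes and its complement exchanges them, so $J=0$, a
contradiction. The class of $u$ is therefore nonzero.

Suppose finally that $T=0$. In case (R), the character $\eta$ has $p$-power order and is unramified outside $Q$, so reciprocity
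gives $\prod_{q\in Q}\eta_q(\eps)=1$. The restriction of $\eta$ to $I_q$ has order $1$ or $p$, so the factors with $q\ne q_*$ are
trivial. Hence $\eta_{q_*}(\eps)=1$. But $\eps$ generates the units of $K_{q_*}$ modulo $p$th powers. So $\eta$ is unramified at
$q_*$, and so is $u$ by (\ref{equiv}).

In case (I), $\det\rho$ is unramified at $p$. By (D3) we have $\rho(g)=1+t(g)E$ for $g\in I_p$, where $t(g)\in A$ and $E$ is a
fixed nilpotent matrix whose kernel and image are the stable line. The entries of $E$ are units. So $t(g)\in J$, and
$u|_{I_p}$ is proportional to $t$. Conjugation by a Frobenius element of $G_{\Q_p}$ multiplies $t$ by the ratio of the two local
characters, which is $-1$ modulo $\gm$. Thus $u(x')=-u(x)$ for all units $x$ of $K_p$, and in particular $u(1+p)=0$.
\end{proof}

Call {\it branch} a non-maximal prime ideal of $\overline R$. Let $P$ be the set of indices $i$ such that $u_Q$ is ramified at
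$q_i$, so that $|P|\ge M$.

\begin{propo}
\label{length}
One has $\dim_k\overline R/T\overline R\le2^rh$. There are at most $2^rh$ branches, and none of them contains $T$. For each
branch $\gb$ and each $i\in P$, exactly one of $x_i$, $y_i$ belongs to $\gb$.
\end{propo}

\begin{proof}
If $xy=0$ in a $k$-algebra $B$, then $xB$ is a quotient of $B/yB$, so $\dim B\le\dim B/xB+\dim B/yB$. Hence
$\dim\overline R/T\overline R$ is at most the sum of the dimensions of the $2^r$ rings obtained by killing $T$ and, for each $i$,
one of $x_i$, $y_i$. For those rings, alternative $(ii)$ of Lemma~\ref{key} contradicts Proposition~\ref{choice}~$(ii)$. So each
of them has dimension at most $h$, which proves the first claim.

By Nakayama's lemma, $\overline R$ is then generated by $2^rh$ elements as a $k[[T]]$-module, and the second claim follows.
Finally $A=\overline R/\gb$ is a domain, so Lemma~\ref{key} applies to it. It contains $k[[T]]$, so alternative $(ii)$ holds,
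with $u$ a nonzero multiple of $u_Q$. Thus $x_i$ and $y_i$ cannot both vanish in $A$ when $i\in P$.
\end{proof}

\section{Hida families: theta series and units}
\label{families}

We now fix our conventions on families (see \cite{Hi86}, \cite{Wi88}). Embed $\overline\Q$ in an algebraic closure $C$ of
$W[1/p]$. Let $\OO$ be the ring of integers of a finite extension of $W[1/p]$ in $C$, with uniformizer $\varpi$, and let
$\Lambda_\OO=\OO[[T]]$. For a family $F$, let $\I_F$ be the integral closure of $\Lambda_\OO$ in the field generated by the
coefficients of $F$. It is a normal complete local domain with residue field $k$, finite over $\Lambda_\OO$.

We enlarge $\OO$ until $\Frac\,\OO$ is algebraically closed in $\Frac\,\I_F$ for the finitely many families under consideration.
This is what geometric irreducibility means, and $d(F)$ is then the rank of $\I_F$ over $\Lambda_\OO$. Families conjugate over
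$\Frac\,\Lambda_\OO$ are identified, and specializations are taken along homomorphisms of $\OO$-algebras $\I_F\to C$.

The family $F$ has a Galois representation $\rho_F$, whose traces determine $F$ and generate $\Frac\,\I_F$ over
$\Frac\,\Lambda_\OO$. Its determinant is $\kappa$ times a character of finite order which is at most tamely ramified at $p$. Its
restriction to $G_{\Q_p}$ has an unramified quotient on which Frobenius acts by $a_p(F)$. If it is residually irreducible, it can
be realized over $\I_F$ (\cite{Ny96}). Finally, by a theorem of Wiles (\cite{Wi88}, Theorem~3), every ordinary $p$-stabilized
newform of weight one is a specialization of some Hida family.

The next lemma is known (see \cite{Di14}); we recall the argument.

\begin{lem}
\label{rigid}
If $F$ specializes to a classical form $f$ of weight one and $\ell\ne p$, then $\rho_F(I_\ell)$ is finite, and $\rho_F$ and
$\rho_f$ have the same character on $I_\ell$.
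\end{lem}

\begin{proof}
By Grothendieck's monodromy theorem, the eigenvalues of $\rho_F$ on $I_\ell$ are roots of unity. So the traces on $I_\ell$ lie in
$\OO$, and specialization does not change them. If $\rho_F(I_\ell)$ were infinite, the eigenvalues of a lift $\sigma$ of
Frobenius would have ratio $\ell^{\pm1}$, that is, $\ell\,(\tr\rho_F(\sigma))^2=(\ell+1)^2\det\rho_F(\sigma)$. This identity
would pass to $\rho_f$, which has finite image, and that is absurd.
\end{proof}

\subsection{Counting theta series}

Given $M$, take $r_0$ as in Proposition~\ref{choice}, then an integer
\begin{equation}
\label{N}
N>2^{2^{r_0}+r_0}h,
\end{equation}
and then $Q=\{q_1,\dots,q_r\}$ as in that proposition. The ring $\overline R$ and its branches are now fixed.

For each $m=(m_1,\dots,m_r)\in\{1,\dots,N\}^r$, choose characters $\xi_i$ of $\OO_{K_{q_i}}^*$ of exact order $p^{m_i}$. They
exist because $p^N$ divides $q_i+1$. Let $X(m)$ be the set of characters $\xi$ of $G_K$ of $p$-power order whose restriction to
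$\OO_{K_{q_i}}^*$ is $\xi_i$ or $\xi_i^{-1}$ for every $i$, and which are unramified elsewhere, except possibly at $\gp$ in case
(R). Class field theory gives
\begin{equation}
\label{count}
|X(m)|=2^r\nu h .
\end{equation}
Indeed, there are $2^r$ choices of signs. In case (R), the component of $\xi$ on $\OO_{K_\gp}^*$ is a character of finite order
of $1+p\Z_p$, subject only to a prescribed value on the image of $\eps$. That image topologically generates a subgroup of index
$\nu$, so there are $\nu$ choices. In case (I) the units of $K$ have order prime to $p$ and impose no condition. Each compatible
system of characters of the local units then extends to $G_K$ in $h$ ways.

For $\xi\in X(m)$, the representation $\Ind_K^\Q(\ph_0\xi)$ is odd and irreducible, and it lifts $\rb$. It corresponds to a theta
series $f_\xi$, which is a newform of weight one. These newforms are pairwise distinct, since $\ph\ne\ph'$. At $p$, the
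representation of $f_\xi$ has an unramified constituent lifting $\overline\delta$, and this defines an ordinary $p$-stabilization.
By Wiles's theorem we can choose a family through each of these stabilized forms. Let ${\cal F}(m)$ be the set of families so
obtained.

View $\xi_i$ as a character of $I_{q_i}$, and put $\zeta_i=\xi_i(\tau_i)$ and $\pi_i=(\zeta_i-\zeta_i^{-1})^2/4$. We may assume
that $\zeta_i\in\OO$. If $v$ is the valuation of $C$ with $v(p)=1$, then
\begin{equation}
\label{val}
v(\pi_i)=\frac{2p}{p-1}\,p^{-m_i}.
\end{equation}

\begin{propo}
\label{total}
No family $F\in{\cal F}(m)$ has complex multiplication. Each $\rho_F$ comes from a homomorphism of $\Lambda$-algebras $R\to\I_F$
which maps $x_iy_i$ to $\pi_i$, and
$$
\sum_{F\in{\cal F}(m)}d(F)\le2^rh .
$$
\end{propo}

\begin{proof}
A field of complex multiplication would have to be $K$, which settles the first claim in case (R). In case (I), $\rho_F$ would be
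invariant under twist by the quadratic character of $K$, which is unramified and nontrivial on $G_{\Q_p}$. This is impossible, as
exactly one of the two constituents of $\rho_F|_{G_{\Q_p}}$ is unramified.

We check (D1)--(D4). Condition (D2) follows from Lemma~\ref{rigid}. By the same lemma, $\rho_F(\tau_i)$ has the distinct
eigenvalues $\zeta_i$ and $\zeta_i^{q_i}=\zeta_i^{-1}$. Conjugation by $\rho_F(\sigma_i)$ raises this matrix to the power $q_i$,
that is, inverts it. So $\rho_F(\sigma_i)$ exchanges its two eigenlines, which gives (D4).

The character $\det\rho_F/(\kappa\det\rho_0)$ has finite order and is residually trivial, so its order is a power of $p$. It is
unramified outside $p$ by Lemma~\ref{rigid}, and tame at $p$. It is therefore trivial, whence (D1). For (D3), take an element of
$G_{\Q_p}$ with residually distinct eigenvalues. It is diagonalizable over $\I_F$, and the stable line over $\Frac\,\I_F$ is one
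of its two eigenlines.

We thus obtain the homomorphism $R\to\I_F$. It maps $\alpha_i$ to $(\zeta_i+\zeta_i^{-1})/2$, and so $x_iy_i$ to $\pi_i$, by
(\ref{xy}).

Let $R_m=(R\otimes_W\OO)/(x_iy_i-\pi_i)_{1\le i\le r}$. Then $R_m/(\varpi,T)=\overline R/T\overline R$. By
Proposition~\ref{length} and Nakayama's lemma, $R_m$ is generated by $2^rh$ elements as a $\Lambda_\OO$-module. The fields
$\Frac\,\I_F$, for $F\in{\cal F}(m)$, are quotients of $R_m\otimes_{\Lambda_\OO}\Frac\,\Lambda_\OO$ by distinct maximal ideals,
and the inequality follows.
\end{proof}

\subsection{Using units}

So far, ${\cal F}(m)$ could consist of many families of small degree. We exclude this by varying $m$, which changes the valuations
(\ref{val}) but not the ring $\overline R$.

\begin{propo}
\label{degree}
There is $m\in\{1,\dots,N\}^r$ such that $d(F)\ge M$ for every $F\in{\cal F}(m)$.
\end{propo}

\begin{proof}
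Denote by $\ord$ the unique extension of the $T$-adic valuation to any finite extension of $k((T))$. For a branch $\gb$ and
$i\in P$, Proposition~\ref{length} allows us to define
$$
\big(s_i(\gb),\,o_i(\gb)\big)=
\begin{cases}
\big(0,\ \ord(x_i\bmod\gb)\big)&\text{if }x_i\notin\gb,\\
\big(1,\ -\ord(y_i\bmod\gb)\big)&\text{if }y_i\notin\gb.
\end{cases}
$$
Each $o_i(\gb)$ is a nonzero rational number, because $x_i$ and $y_i$ lie in the maximal ideal.

For every subset $\Sigma$ of $\{0,1\}^P$ which does not span $\Q^P$, fix a nonzero vector $n(\Sigma)\in\Z^P$ orthogonal to
$\Sigma$. For given $\Sigma$ and $\gb$, the equation
\begin{equation}
\label{bad}
\sum_{i\in P}n_i(\Sigma)\,o_i(\gb)\,p^{m_i}=0
\end{equation}
has a nonzero coefficient, so it has at most $N^{r-1}$ solutions $m$. There are at most $2^{2^r}\cdot2^rh$ pairs $(\Sigma,\gb)$.
By (\ref{N}), we can choose an $m$ which satisfies none of these equations.

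Suppose that $F\in{\cal F}(m)$ has degree $d(F)<M$, and still write $x_i,y_i$ for the images of these elements in $\I_F$. The
height one primes $\gP$ of $\I_F$ which contain $p$ are those above $\varpi\Lambda_\OO$. There is at least one of them, and there
are at most $d(F)$. For each, $\I_F/\gP$ is a finite extension of $k[[T]]$, so the kernel of $\overline R\to\I_F/\gP$ is a branch
$\gb(\gP)$. Normalize the valuation at $\gP$ by $v_\gP(p)=1$. For $i\in P$, one of $x_i$, $y_i$ is a unit at $\gP$ and their
product is $\pi_i$. Hence
$$
v_\gP(x_i)=s_i(\gb(\gP))\,v(\pi_i).
$$

Let $\Sigma$ be the set of vectors $s(\gb(\gP))$. It has fewer than $|P|$ elements, so $n=n(\Sigma)$ is defined. Set
$$
z=\prod_{i\in P}x_i^{\,n_ip^{m_i}}\in(\Frac\,\I_F)^* .
$$
By (\ref{val}), for every $\gP$ as above we have
$$
v_\gP(z)=\frac{2p}{p-1}\sum_{i\in P}n_i\,s_i(\gb(\gP))=0 .
$$
At the other height one primes every $x_i$ is a unit, since it divides $\pi_i$. As $\I_F$ is normal, $z$ is a unit of $\I_F$.

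Now fix one $\gP$, and write $\gb=\gb(\gP)$ and $s_i=s_i(\gb)$. Replacing $x_i$ by $\pi_i/y_i$ when $s_i=1$, we get
$$
z=\gamma\prod_{s_i=0}x_i^{\,n_ip^{m_i}}\prod_{s_i=1}y_i^{-n_ip^{m_i}},\qquad\text{where }
\gamma=\prod_{s_i=1}\pi_i^{\,n_ip^{m_i}} .
$$
Here $v(\gamma)=v_\gP(z)=0$, so $\gamma\in\OO^*$. All factors are units at $\gP$, and we may reduce the identity to
$\Frac(\I_F/\gP)$. Being units of $\I_F$, both $z$ and $\gamma$ have $\ord$ equal to zero there. Applying $\ord$ therefore gives
(\ref{bad}) for the pair $(\Sigma,\gb)$, contrary to the choice of $m$.
\end{proof}

\subsection{End of the proof}

We can now prove Theorem~\ref{mt}. Take $m$ as in Proposition~\ref{degree}. By (\ref{count}) and Proposition~\ref{total},
$$
|X(m)|=2^r\nu h\ \ge\sum_{F\in{\cal F}(m)}\nu\,d(F).
$$
Every $f_\xi$ lies in a member of ${\cal F}(m)$, so some member $F$ contains at least $\nu\,d(F)$ of them. This family is non-CM
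and has degree at least $M$. Part (a) follows.

In case (I), all the characters $\ph_0\xi$ have the same conductor, so the $f_\xi$ have the same level. The Nebentypus of $f_\xi$
is $\det\rho_0$ times a Dirichlet character of $p$-power order unramified outside $Q$. That character is trivial, since $p$
divides none of the $q_i-1$. This gives (b).

For (c), it is enough to show that at most $2\nu h$ elements of $X(m)$ give rise to the same field. The field cut out by the
projective representation of $f_\xi$ is the cyclic extension of $K$ defined by $(\ph_0/\ph_0')\,\xi^-$, where $\xi^-=\xi/\xi'$.
It determines the cyclic group generated by $\xi^-$.

The map $\xi\mapsto\xi^-$ is injective on $X(m)$. Indeed, if two characters have the same image, their quotient $\eta$ has odd
order and satisfies $\eta'=\eta$. On $I_{q_i}$ one has $\eta'=\eta^{-1}$, so $\eta$ is unramified at $Q$. In case (R) it is
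unramified at $\gp'$, hence at $\gp$. It is thus a character of the class group, on which conjugation acts by inversion, and so
$\eta=1$.

Let $\mu=\max m_i$. For $\xi\in X(m)$, the character $\xi^{p^\mu}$ is unramified at $Q$. By the computation which gave
(\ref{count}), it then lies in a group of order $\nu h$. So the order of $\xi^-$ divides $p^\mu\nu h$. If $\chi\in X(m)$ and
$\chi^-=(\xi^-)^j$, restriction to the groups $I_{q_i}$ shows that $j\equiv\pm1\bmod p^\mu$. This leaves at most $2\nu h$
possibilities for $\chi^-$, hence for $\chi$, and Theorem~\ref{mt} is proved. \hfill$\Box$

\begin{rema}\rm
In case (I) one cannot replace ``inert'' by ``split''. Suppose that $K$ is imaginary, that $p$ splits, and that $\psi$ is
nontrivial on a decomposition group at $p$. The projective image of a weight one form lifting $\rb$ is an extension of a dihedral
group by a $p$-group. So that form has complex multiplication by $K$, and it is regular at $p$. By Bella\"{\i}che and Dimitrov
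(\cite{BD16}, Corollary~1.2), the only family through it has complex multiplication. Hence $w(F)=0$ for every non-CM family with
such a residual representation.
\end{rema}

\begin{rema}\rm
We have not decided whether $B(\rb)$ exists for the remaining dihedral representations, for instance when $p$ ramifies in $K$,
when $K$ is real and $p$ is inert, or when $\psi$ is quadratic. Also, our families have large degree, and we do not know whether
$w(F)$ can be bounded in terms of $\rb$ and $d(F)$ together. Theorem~\ref{mt} shows that such a bound would have to grow at least
linearly along an infinite sequence of degrees.
\end{rema}

\end{document}
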